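# Zero-range and bricklayers' processes with arbitrarily fast rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary random walk on $\mathbb Z^d$, we determine exactly the initial configurations from which the zero-range process is non-explosive for every nondecreasing rate function. On this state space we solve the martingale problem and prove conservation of density, answering a question of Andjel, Armendáriz and Jara. We also construct the bricklayers' process, and a much larger class of deposition models, with no growth or monotonicity assumption and with removal of bricks allowed. For these models we prove pathwise uniqueness and estimates valid for all times. In both settings the product equilibria are ergodic.

## 1. Introduction

### 1.1 Previous results

In the zero-range process, a site with $k$ particles emits one at rate $g(k)$, and that particle makes a step with law $p$. Andjel [1], extending work of Liggett, constructed it for Lipschitz $g$.

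Balázs, Rassoul-Agha, Seppäläinen and Sethuraman [3] constructed the totally asymmetric nearest-neighbour zero-range and bricklayers' processes on $\mathbb Z$. Their rates are monotone and bounded by an exponential, and their initial data are Cesàro-bounded. They proved the forward equation, the backward equation up to a time depending on the initial state, and ergodicity of the product equilibria. They asked for estimates valid for all times, and for a treatment of models in which bricks are also removed. I know of no later improvement for the bricklayers' process.

For the zero-range process, the strongest results I know are those of Andjel, Armendáriz and Jara [2], for nondecreasing unbounded $g$.

* For nearest-neighbour walks on $\mathbb Z$, they construct the process from Cesàro-bounded data. They solve the martingale problem if the drift is nonzero or $g$ is exponentially bounded.
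* For any $d$ and $p$, they construct the evolution of translation-invariant laws of finite density and prove invariance of the product measures. They show that density cannot increase and ask whether it is conserved. They prove conservation for nearest-neighbour walks on $\mathbb Z$.
* For deterministic data in $d\ge2$, they give a criterion requiring finite range and exponentially bounded $g$. It covers Cesàro-bounded data when $g(k)-g(k-1)=o(k^{1/d})$, or, for centred $p$, when $g(k)-g(k-1)=O(k^a)$ with $a<2/d$.

### 1.2 New results on the zero-range process

Let $p$ be **any** probability on $\mathbb Z^d\setminus\{0\}$, and let $\mathbb N=\{0,1,\dots\}$. A *rate* is **any** nondecreasing $g:\mathbb N\to[0,\infty)$ with $g(0)=0$. The formal generator is
$$\mathcal Lf(\eta)=\sum_{x,y}g(\eta(x))\,p(y-x)\,[f(\eta-\delta_x+\delta_y)-f(\eta)].$$

Take a Poisson process of points $(x,y,t,v)$, $v>0$, with intensity $p(y-x)\,dt\,dv$. Move a particle from $x$ to $y$ at time $t$ if $v\le g(\eta_{t-}(x))$. This defines an order-preserving evolution of configurations with finitely many particles. Let $J_t(x)$ and $I_t(x)$ count the departures from $x$ and the arrivals at $x$ up to time $t$.

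For arbitrary $\eta\in\mathbb N^{\mathbb Z^d}$, define $\eta_t,J_t,I_t$ as the increasing, possibly infinite, limits along finite configurations $\eta^n\uparrow\eta$. The limits do not depend on the sequence.

Let $(X_n)$ be the *reversed* walk, which steps by $-z$ with probability $p(z)$. Write $\mathbf E_x$ for its expectation and $Pf(x)=\mathbf E_xf(X_1)$. Define
$$M\eta(x)=\sup_{\tau}\frac{\mathbf E_x\sum_{n<\tau}\eta(X_n)}{\mathbf E_x\tau},\qquad \mathcal X=\{\eta:\ M\eta(x)<\infty\text{ for all }x\},$$
where $\tau\ge1$ ranges over bounded stopping times. Put $\beta=2/\max_zp(z)$ and $\kappa=\lceil 6+3\log\beta\rceil$.

**Theorem 1 (sharp criterion).** Fix $\eta$ and $x$.

**(a)** If $M\eta(x)\le K$ for an integer $K\ge1$, then for every rate $g$ and every $t\ge 0$,
$$\mathbb E^\eta J_t(x)\le 1+6t\,g(3K+\kappa),\qquad \mathbb E^\eta I_t(x)\le K+1+6t\,g(3K+\kappa).$$

**(b)** If $M\eta(x)=\infty$, there is a rate $g$ for which almost surely $J_t(x)=\infty$ for all $t>0$.

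Thus $\mathcal X$ is exactly the set of configurations that are non-explosive for all rates. The bounds in (a) do not involve the growth of $g$.

If $g(1)>0$ and $g\to\infty$, let $\mu_\phi$, for $\phi>0$, be the product measure with marginal proportional to $\phi^k/(g(1)\cdots g(k))$. With $|\cdot|$ the sup norm, call $\eta$ *Cesàro-bounded* if $\sup_{n\ge1}n^{-d}\sum_{|x|\le n}\eta(x)<\infty$.

**Theorem 2.** Let $g$ be any rate.

**(a)** From any $\eta\in\mathcal X$, the process is càdlàg and strong Markov, and almost surely stays in $\mathcal X$ at all times. For bounded local $f$, we have $\mathbb E^\eta\int_0^t|\mathcal Lf(\eta_s)|\,ds<\infty$, and $f(\eta_t)-\int_0^t\mathcal Lf(\eta_s)\,ds$ is a martingale.

**(b)** Every translation-invariant initial law with density $\rho=\mathbb E\eta(0)<\infty$ is carried by $\mathcal X$, and $\mathbb E\eta_t(0)=\rho$ for all $t$.

**(c)** Let $p$ have finite range. If $d=1$, then $\mathcal X$ contains all Cesàro-bounded configurations. In any dimension, if $p$ is centred and its support generates $\mathbb Z^d$, then $\mathcal X$ equals the set of Cesàro-bounded configurations.

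**(d)** If $g(1)>0$, $g\to\infty$, and the support of $p$ generates the group $\mathbb Z^d$, then the stationary process with marginal $\mu_\phi$ is ergodic in time.

### 1.3 New results on deposition models

Let $h\in\mathbb Z^{\mathbb Z}$ be a height function with increments $\omega_i=h_{i-1}-h_i$. Column $i$ moves by $\pm1$ at rate
$$c_i^\pm(h)=c^\pm(h_{i-1}-h_i,\ h_{i+1}-h_i),\qquad c^\pm:\mathbb Z^2\to[0,\infty).$$
Our only standing assumption is
$$\lambda_K:=\sup_{y,z\le K}\max\{c^+(y,z),\,c^-(-y,-z)\}<\infty\quad\text{for every }K.\tag{H}$$
It holds for every attractive model, meaning that $c^+$ is nondecreasing and $c^-$ is nonincreasing in both arguments. It also holds for
$$c_i^+=\alpha\,[r(\omega_i)+\tilde r(-\omega_{i+1})],\qquad c_i^-=(1-\alpha)\,[r(\omega_{i+1})+\tilde r(-\omega_i)],\tag{B}$$
where $\alpha\in[0,1]$ and $r,\tilde r:\mathbb Z\to[0,\infty)$ are bounded on the negative integers and otherwise arbitrary.

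The *bricklayers' case* of (B) is $\tilde r=r$ with $r(z)r(1-z)=1$. The *zero-range case* is $\tilde r=0$ with $r(z)>0$ exactly when $z>0$. In these cases $\mu_\phi$ denotes the product measure with marginal proportional to $\phi^z/(r(1)\cdots r(|z|))$, on $\mathbb Z$ and on $\mathbb N$ respectively.

We use the state space of [3]:
$$\mathcal H=\{h:\|\omega\|<\infty\},\qquad \|\omega\|=\sup_{n\ge1}\frac1n\sum_{|j|\le n}|\omega_j|.$$
Let $\Pi$ be a unit-intensity Poisson process of points $(i,\pm,t,v)$ with $t,v>0$. A *solution* is a path with càdlàg integer coordinates in which column $i$ jumps by $\pm1$ exactly at the points with $v\le c_i^\pm(h(t-))$. It is *tempered* if $\sup_i\sup_{t\le T}|h_i(t)|/(1+|i|)<\infty$ for every $T$. Here the formal generator is
$$\mathcal Lf(h)=\sum_{i,\pm}c_i^\pm(h)[f(h\pm\delta_i)-f(h)].$$

**Theorem 3.** Assume (H), let $h\in\mathcal H$, and let $f$ be bounded and local.

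**(a)** Almost surely there is exactly one tempered solution starting from $h$. It is the limit of the systems in which columns outside a finite interval are frozen. It is a strong Markov process that stays in $\mathcal H$. For all $i$ and $T$, the variable $\sup_{t\le T}|h_i(t)|$ has all exponential moments.

**(b)** Suppose that the rates have the form (B), or that $c^-=0$, or that the rates are exponentially bounded. Then $\mathbb E\int_0^t|\mathcal Lf(h(s))|\,ds<\infty$, and $f(h(t))-\int_0^t\mathcal Lf(h(s))\,ds$ is a martingale.

**(c)** If $c^-=0$ and $c^+$ is nondecreasing in both arguments, the semigroup satisfies, for **all** $t$ and with absolute convergence,
$$S(t)f(h)=f(h)+\int_0^t\mathcal LS(s)f(h)\,ds.$$

**(d)** In the bricklayers' and zero-range cases, for every $\alpha$, each $\mu_\phi$ that is a probability with finite first moment is invariant and ergodic for the increment process.

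This removes the growth condition from the construction, the integrated equations and the ergodic theorem of [3], and addresses both questions raised there. Uniqueness and the backward equation are claimed only in the settings of Theorem 3.

### 1.4 Borrowed tools

We use the stacks of Diaconis and Fulton [6], the divisible sandpile of Levine and Peres [9] (see also [8]), and the internal DLA lower-bound argument of Lawler, Bramson and Griffeath [7]. Comparison with equilibrium and the use of the Hewitt–Savage law follow [3]. Cutting space at inactive bonds goes back to Harris. Parking estimates for simple random walk, related to Lemma 3, appear in [4, 5], and [4] also uses the divisible sandpile.

Apart from textbook results, we quote one theorem, from [2]: *for any $p$ and any rate with $g(1)>0$ and $g\to\infty$, the measure $\mu_\phi$ is invariant for the monotone limit of §1.2.* Since $\int g(\eta(0))\,d\mu_\phi=\phi$, it gives
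$$\mathbb E^{\mu_\phi}J_t(x)=\phi t.\tag{1}$$

## 2. Proof of Theorem 1(a)

The plan is to move the particles by hand until they lie below an equilibrium configuration, and to show that such forced moves can only increase the expected total number of jumps.

### 2.1 The divisible sandpile

For $K>0$, define
$$u(x)=u_K^\eta(x)=\sup_\tau\mathbf E_x\sum_{n<\tau}(\eta(X_n)-K),$$
where $\tau\ge0$ ranges over bounded stopping times. Then $u(x)=0$ if and only if $M\eta(x)\le K$.

**Lemma 1.**

(i) $u=(\eta-K+Pu)^+$.

(ii) If $\eta$ is finite, then $D=\{u>0\}$ is finite and $u(x)=\mathbf E_x\sum_{n<\tau_D}(\eta(X_n)-K)<\infty$, where $\tau_D$ is the exit time from $D$.

(iii) If $\eta$ has a translation-invariant law of density $\rho<\infty$, then $\mathbb P(M\eta(0)>K)\le\rho/K$.

*Proof.* Let $u_n$ be the supremum over $\tau\le n$. Then $u_0=0$, $u_{n+1}=(\eta-K+Pu_n)^+$ and $u_n\uparrow u$. This gives (i). Since $u_n\le u_{n+1}$, we also have
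$$\eta+Pu_n-u_n\ge K\,\mathbf 1\{u_n>0\}.$$
Taking expectations gives (iii).

For finite $\eta$, summing the last inequality over sites gives $|D|\le K^{-1}\sum_x\eta(x)$. Hence $\mathbf E_x\tau_D<\infty$. Iterating $u_n\le\eta+Pu_n$ on $D$ gives $u_n(x)\le\mathbf E_x\sum_{k<\tau_D}\eta(X_k)$, so $u$ is finite. Iterating (i) on $D$ gives (ii). ∎

### 2.2 Comparing jump counts

**Lemma 2.** Let $\eta$ be finite and let $g$ be a rate.

(i) Consider a process started from $\eta$ in which each site $y$ emits particles, with independent $p$-steps, at a predictable rate at most $g(\eta_{t-}(y))$. Its departure counts are stochastically dominated by those of the $g$-process started from $\eta$.

(ii) Fix $x,t$ and put $V(\eta)=\mathbb E^\eta J_t(x)$. If $\eta(y)\ge1$, then
$$V(\eta)\le \mathbf 1\{y=x\}+\sum_zp(z-y)\,V(\eta-\delta_y+\delta_z).$$

*Proof.* Give each site a stack of independent $p$-steps, used in order by its successive departures. Trigger departures by Poisson points $(y,t,v)$ whose mark $v$ is at most the current rate. Run the two systems being compared with the same stacks and points.

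If $U(z)$ entries have been used at each site $z$, the occupation of $y$ is
$$\eta(y)-U(y)+\#\{\text{used entries leading to }y\}.$$
This is nondecreasing in $U(z)$ for $z\ne y$. Suppose $U\le U'$ and $U(y)=U'(y)$. Then the second system has at least as many particles at $y$, so it jumps from $y$ whenever the first does. Thus $U\le U'$ persists.

For (i), start from $U=U'=0$. For (ii), start from $U=0$ and $U'=\delta_y$, and take expectations. ∎

### 2.3 A parking estimate

Finitely many particles start at independent random sites $Y_i$ with
$$\sum_i\mathbb P(Y_i=y)\le K\quad\text{for all }y,\tag{2}$$
where $K\ge1$. Sites have i.i.d. capacities $\xi(y)\in\mathbb N$, independent of the particles. A site $y$ is *full* when $\xi(y)$ particles are parked there. One after another, each particle $i$ follows an independent $p$-walk $\gamma_i$ from $Y_i$ and parks at the first non-full site of its path, possibly $Y_i$.

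**Lemma 3.** If $\mathbb Ee^{-\xi(0)}\le\delta:=(32K^2\beta^3e^{1+2K})^{-1}$, then all particles park almost surely, and the expected total number of departures from any site is at most $1$.

*Proof.* Each walk visits infinitely many sites and $\mathbb P(\xi(0)\ge1)>0$, so all particles park.

*Step 1: counting paths.* A run of $k$ identical steps visits $k+1$ distinct sites. So the expected time for $X$ to visit $k+1$ sites is at most $k(\max p)^{-k}\le\beta^k$. By (2) and time reversal, for all $z$ and $k\ge1$,
$$\sum_i\sum_{\pi}\mathbb P(\gamma_i\text{ begins with }\pi)\le K\sum_{n\ge0}\mathbf P_z\big(\#\{X_0,\dots,X_n\}=k\big)\le K\beta^k.\tag{3}$$
Here $\pi$ ranges over finite paths that end at $z$ and visit exactly $k$ distinct sites.

Let $A$ be the final set of full sites. We claim that for every finite nonempty $F$,
$$\mathbb P(F\subset A)\le(2K\beta)^{-|F|}.\tag{4}$$

*Step 2: exploration.* Given a set $W$, call particle $i$ an *intruder at* $z\in W$ if $Y_i\notin W$ and its first visit to $W$ is at $z$ and occurs no later than its parking time.

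Suppose $F\subset A$. Start with the list $W_0=F$, in a fixed order. If $W_{j-1}$ has an intruder, let $a_j$ be the first position in the list that has one, and choose an intruder $i_j$ there. Let $\pi_j$ be its path up to its first visit to $W_{j-1}$. Form $W_j$ by appending the $k_j\ge1$ new sites of $\pi_j$, in order of appearance. The particle did not park at these sites, so $W_j\subset A$.

The particles $i_j$ are distinct because $Y_{i_j}\in W_j$. The procedure therefore stops at some $W=W_m$, with
$$N:=|W|=|F|+k_1+\dots+k_m\ge m.$$
An intruder for $W_j$ at a site of $W_{j-1}$ was already an intruder for $W_{j-1}$ at that site. Hence $a_1\le\dots\le a_m$.

The final set $W$ is full and has no intruder, so every particle parked in $W$ started in $W$. Therefore
$$\sum_{y\in W}\xi(y)\le m+\#\{i\notin\{i_1,\dots,i_m\}:Y_i\in W\}.\tag{5}$$

*Step 3: union bound.* Fix a possible deterministic outcome $(i_j,\pi_j)_{j\le m}$. It determines $W$. The events "$\gamma_{i_j}$ begins with $\pi_j$" and the event (5) are mutually independent. By the exponential Markov inequality and (2), the probability of (5) is at most
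$$e^m\delta^Ne^{(e-1)KN}\le(e^{1+2K}\delta)^N.$$

Fix the sequences $(k_j)$ and $(a_j)$. Sum over $(i_m,\pi_m)$, then over $(i_{m-1},\pi_{m-1})$, and so on. The endpoint of $\pi_j$ is determined by $a_j$ and the earlier paths. By (3), the $j$th sum contributes at most $K\beta^{k_j+1}\le(K\beta^2)^{k_j}$.

For given $N$ there are at most $2^N$ sequences $(k_j)$, and for each of them at most $\binom{N+m-1}{m}\le4^N$ sequences $(a_j)$. Thus
$$\mathbb P(F\subset A)\le\sum_{N\ge|F|}(8K\beta^2e^{1+2K}\delta)^N=\sum_{N\ge|F|}(4K\beta)^{-N},$$
which proves (4).

*Step 4: departures.* Particle $i$ departs from $\gamma_i(n)$ only if $\gamma_i(0),\dots,\gamma_i(n)$ are all full when it starts. The full set at that moment is contained in $A$ and is independent of $\gamma_i$. By (3) and (4), the expected number of departures from a site is at most
$$\sum_{k\ge1}K\beta^k(2K\beta)^{-k}\le1.\qquad∎$$

### 2.4 Conclusion

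Put $k_0=3K+\kappa$ and $u=u_K^\eta$. We show that for all $\eta$ and all sites $x$,
$$\mathbb E^\eta J_t(x)\le u(x)+1+6t\,g(k_0).\tag{6}$$
By monotone convergence we may assume $\eta$ is finite. By Lemma 2(i) we may replace $g(k)$ by $g(k)+\varepsilon k$ and let $\varepsilon\downarrow0$ at the end. So assume $g(1)>0$ and $g\to\infty$.

Let $\xi\sim\mu_\phi$ with $\phi=6g(k_0)$. For $k\le k_0$ we have $\mathbb P(\xi(0)=k)\le6^{k-k_0}$. Hence
$$\mathbb Ee^{-\xi(0)}\le e^{-k_0}\sum_{j\ge0}(e/6)^j\le2e^{-k_0}\le\delta,$$
where the last step uses $2\log K\le K$ and $1+\log64<6$.

Now move the particles of $\eta$, one step at a time, in two stages.

*Stage 1.* Each particle walks independently of the others and of $\xi$. Whenever it is at $y$, it takes another step with probability $a(y)=u(y)/(u(y)+K)$, and otherwise stops. It stops almost surely, since $\{u>0\}$ is finite.

The expected departure counts form the minimal nonnegative solution of $w=a(\eta+Pw)$. Lemma 1(i) gives $\eta+Pu\le u+K$, so $u$ is a supersolution and $w\le u$. The expected number of particles stopped at each site is
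$$(1-a)(\eta+Pw)\le(1-a)(u+K)=K.$$
So the stopping positions satisfy (2).

*Stage 2.* Park the particles with capacities $\xi$. The resulting configuration $\zeta$ satisfies $\zeta\le\xi$. By Lemma 3, this stage has at most one expected departure from $x$.

By Lemma 2(ii), the number of departures from $x$ so far, plus $V$ of the current configuration, is a submartingale along this procedure. The procedure terminates, and $V$ is bounded on configurations with a given number of particles. Therefore
$$V(\eta)\le u(x)+1+\mathbb EV(\zeta)\le u(x)+1+\mathbb E^{\mu_\phi}J_t(x).$$
With (1), this is (6).

If $M\eta(x)\le K$, then $u(x)=0$, and $Pu(x)\le K$ by Lemma 1(i). Since $\mathbb E^\eta I_t=P(\mathbb E^\eta J_t)$, both bounds of Theorem 1(a) follow. ∎

## 3. Proof of Theorem 1(b)

**Lemma 4.** Let $\eta$ be finite and $M\eta(x)>4L$, with $L\ge1$ an integer. For the rate $\mathbf 1\{k>L\}$,
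$$\mathbb P^\eta(J_\infty(x)\ge L)\ge1-5/L.$$

*Proof.* Let $D=\{u^\eta_{4L}>0\}$, a finite set containing $x$. Let $q(y)$ be the probability that a $p$-walk from $y\in D$ visits $x$ before leaving $D$, so $q(x)=1$. By time reversal, the expected number of visits to $y$ by $X$ started at $x$, before $\tau_D$, is a constant multiple of $q(y)$. Lemma 1(ii) therefore gives
$$m:=\sum_{y\in D}\eta(y)q(y)\ge4L\sum_{y\in D}q(y)\ge4L.$$

By Lemma 2(i) we may suppress all jumps from sites outside $D$. Give each particle its own infinite $p$-walk. At each site, the first $L$ particles to be there are parked forever, and the others jump in turn. Eventually every particle is parked in $D$ or lies outside $D$.

Let $Z_1$ count the particles starting in $D$ whose infinite walk visits $x$ before leaving $D$. Let $Z_2$ count the particles parked in $D$ whose walk does so from the parking time onward. A particle counted by $Z_1$ but not by $Z_2$ actually departs from $x$. Hence $J_\infty(x)\ge Z_1-Z_2$.

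The variable $Z_1$ is a sum of independent indicators with mean $m$. Given the evolution, $Z_2$ is a sum of independent indicators with mean at most $L\sum_Dq\le m/4$. Chebyshev's inequality gives
$$\mathbb P(Z_1\le3m/4)\le16/m,\qquad\mathbb P(Z_2\ge m/2)\le4/m.$$
Outside these events $J_\infty(x)\ge m/4\ge L$, and $20/m\le5/L$. ∎

Suppose $M\eta(x)=\infty$. For each $L$, monotone convergence gives a finite $\eta^{(L)}\le\eta$ with $M\eta^{(L)}(x)>4L$. By Lemma 4 and a time change, there is $R_L$ such that the process from $\eta^{(L)}$ with rate $R_L\mathbf 1\{k>L\}$ satisfies
$$\mathbb P(J_{1/L}(x)\ge L)\ge1-6/L.$$
Take any rate $g$ with $g(L+1)\ge R_L$ for all $L$. By Lemma 2(i), the same inequalities hold for the $g$-process from $\eta$. Letting $L\to\infty$ proves Theorem 1(b). ∎

## 4. Proof of Theorem 2(a)–(c)

### 4.1 The Markov process

Let $\eta\in\mathcal X$ and $\eta^n\uparrow\eta$. The sets of Poisson points used by the finite systems increase with $n$. By Theorem 1(a), only finitely many points of their union involve a given site before time $T$. Hence $\eta^n_t(x)=\eta_t(x)$ for all $t\le T$ once $n$ is large, and the paths are càdlàg.

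If $f$ depends on a finite set $\Lambda$, the series defining $\mathcal Lf(\eta^n_s)$ is dominated termwise by a series with sum at most
$$2\|f\|_\infty\sum_{x\in\Lambda}\big[g(\eta_s(x))+P(g\circ\eta_s)(x)\big].$$
By Theorem 1(a), its integral over $[0,T]$ has finite expectation. So the martingale property passes to the limit by dominated convergence.

For every $s$, the finite configurations $\eta_s^n$ increase to $\eta_s$. Thus $(\eta_{s+t})_{t\ge0}$ is the process built from $\eta_s$ and the Poisson points after time $s$. This holds for all $s$ simultaneously, which gives the strong Markov property.

It remains to show that $\mathcal X$ is preserved. We prove that if $M\eta(x)\le K$ and $L\ge k_0=3K+\kappa$ is an integer, then
$$\mathbb P^\eta\Big(\sup_{s\le t}M\eta_s(x)>4L\Big)\le\frac{1+6(t+1)g(k_0)}{L-5}.\tag{7}$$
By monotone convergence, assume $\eta$ is finite. Let $\sigma$ be the first time that $M\eta_s(x)>4L$. After $\sigma$, replace $g$ by $R\mathbf 1\{k>L\}$.

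The rates of this modified process are bounded by the rate $g+R\mathbf 1\{k>L\}$, whose value at $k_0$ is $g(k_0)$. By Lemma 2(i) and Theorem 1(a), its expected number of departures from $x$ by time $t+1$ is at most $1+6(t+1)g(k_0)$, for every $R$. By Lemma 4, the lower limit of this expectation as $R\to\infty$ is at least $(L-5)\mathbb P(\sigma\le t)$. This proves (7). Letting $L\to\infty$ completes part (a). ∎

### 4.2 Conservation of density

By Lemma 1(iii), the initial law is carried by $\mathcal X$. Put $\rho_t=\mathbb E\eta_t(0)$.

We first recall the proof in [2] that $\rho_t\le\rho$. Let $\eta^n$ be the restriction of $\eta$ to $\{|x|\le n\}$. Monotonicity and translation invariance give $\mathbb E\eta^n_t(0)\le\mathbb E\eta_t^{n+m}(x)$ for $|x|\le m$. Summing over $x$,
$$(2m+1)^d\,\mathbb E\eta_t^n(0)\le(2n+2m+1)^d\rho.$$
Let $m\to\infty$ and then $n\to\infty$.

For the reverse inequality, let $w(x)=\mathbb E^\eta J_t(x)$, a stationary random field. By Theorem 1(a), $w$ and $Pw$ are almost surely finite, and
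$$Pw(0)-w(0)=\mathbb E^\eta\eta_t(0)-\eta(0).$$
The right side is integrable with mean $\rho_t-\rho$, although $w(0)$ need not be integrable.

Put $w_R=w\wedge R$. Stationarity gives $\mathbb E(Pw_R-w_R)(0)=0$. Considering separately the cases $w(x)\ge R$ and $w(x)<R$ shows that
$$Pw_R-w_R\le(Pw-w)^+.$$
The reverse Fatou lemma, as $R\to\infty$, gives $0\le\rho_t-\rho$. ∎

### 4.3 Cesàro-bounded configurations

Assume either hypothesis of part (c). Let $\tau\ge1$ be a bounded stopping time and put
$$f(y)=\mathbf E_0\sum_{n<\tau}\mathbf 1\{X_n=y\}.$$
For $y\ne0$ we have $f(y)\le\sum_zp(z-y)f(z)$, so $f$ is subharmonic off $0$ for the $p$-walk. We use the mean value inequality
$$f(y)\le C|y|^{-d}\sum_{z\in B}f(z),\qquad B=\{z:|z-y|\le|y|/2\},\quad y\neq0,\tag{8}$$
where $C$ depends only on $p$. Here is the standard proof.

If $d=1$ and the range is $R_0$, stop the walk on leaving $[y-j,y+j]$. This shows that each annulus $\{j<|z-y|\le j+R_0\}$ inside $B$ contains a point where $f\ge f(y)$, which gives (8).

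In the centred case, let $z$ maximize $\operatorname{dist}(z,B^c)^df(z)$, and put $s=\operatorname{dist}(z,B^c)$. It suffices to show $s^df(z)\le C\sum_Bf$, and we may assume $s$ is large. Run the walk from $z$ for $n=\lfloor\varepsilon s^2\rfloor$ steps, stopping early if it moves farther than $s/4$. Early stopping has probability at most $C\varepsilon$ by Kolmogorov's inequality, and it occurs at a point where $f\le2^df(z)$. The $n$-step probabilities are at most $Cn^{-d/2}$, so
$$f(z)\le Cn^{-d/2}\sum_Bf+C\varepsilon2^df(z).$$
A small fixed $\varepsilon$ gives (8).

If $|z-y|\le|y|/2$, then $\frac23|z|\le|y|\le2|z|$. For Cesàro-bounded $\eta$, (8) therefore gives
$$\sum_y\eta(y)f(y)\le C_\eta\sum_zf(z)=C_\eta\,\mathbf E_0\tau.$$
So $M\eta(0)<\infty$, and $\eta\in\mathcal X$ by translation.

Conversely, in the centred case the local central limit theorem gives $\sum_{n<R^2}\mathbf P_0(X_n=y)\ge cR^{2-d}$ for large $R$ and all $|y|\le R$. Taking $\tau=R^2$ gives $M\eta(0)\ge cR^{-d}\sum_{|y|\le R}\eta(y)$. ∎

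## 5. Deposition models

We show that during any time interval $[0,T]$, infinitely many columns on each side never move.

### 5.1 Pinned columns

Call $a$ a *$K$-anchor* of $h$ if $|h_j-h_a|\le K|j-a|$ for all $j$. Fix $h\in\mathcal H$, a time $T$, and a positive integer $K\ge32\|\omega\|$.

**Lemma 5.** For every $n\ge1$, at least half the sites in each of $[n,2n)$ and $(-2n,-n]$ are $K$-anchors.

*Proof.* If $|a|<2n$ and $|j|>4n$, then $|h_j-h_a|\le\|\omega\||j|\le2\|\omega\||j-a|$. So a non-anchor with $|a|<2n$ lies in an integer interval $Q\subset[-4n,4n]$ with $\sum_Q|\omega_j|>K|Q|/2$.

From these intervals choose a subfamily with the same union that covers each point at most twice. The union then has size at most $(4/K)\cdot4n\|\omega\|\le n/2$. ∎

Call a point $(i,\pm,t,v)\in\Pi$ *slow* if $t\le T$ and $v\le\lambda_{K+1}$. A *chain from* $i$ is a sequence of $m\ge0$ slow points with strictly decreasing times. If they lie in columns $x_1,\dots,x_m$, its *length* is $\ell=\sum_k|x_k-x_{k-1}|$, where $x_0=i$. Put
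$$G_i=\sup_{\text{chains from }i}(m-\ell)\ge0.$$
Note that $G_j\le G_0+|j|$. With $Z=\sum_{x\in\mathbb Z}e^{-|x|}$, we have for every $\theta$
$$\mathbb E\sum_{\text{chains from }i}e^{\theta m-\ell}=\sum_{m\ge0}\frac{(2\lambda_{K+1}TZe^\theta)^m}{m!}<\infty.\tag{9}$$
Hence $G_i$ has all exponential moments. Taking $\theta=2$ shows that $2m-\ell$ is almost surely bounded over chains from $i$, and that
$$\mathbb P(\text{some chain from }i\text{ has }m>\ell\ge k)\le Ce^{-k}.\tag{10}$$

Call a coordinatewise càdlàg path *permitted* if each of its jumps is a $\pm1$ jump at a point $(i,\pm,t,v)$ with $v\le c_i^\pm(h(t-))$. A permitted path is free to ignore points.

**Lemma 6.** Almost surely, the following holds for every permitted path on $[0,T]$ that starts from $h$ and satisfies $\sup_{i,t}(|h_i(t)|-K|i|)<\infty$. For every $K$-anchor $a$ of $h$,
$$|h_j(t)-h_a|\le K|j-a|+G_j\qquad(j\in\mathbb Z,\ t\le T).\tag{11}$$

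*Proof.* By symmetry it suffices to prove the upper bound. We trace backward from column $j$ at time $t$. At the current column $x$, find the latest upward jump not after the current time, say at time $s$.

* If there is no such jump, go to time $0$ and stop.
* If its Poisson point is slow, collect that point and go to $(x,s-)$.
* Otherwise $c_x^+(h(s-))>\lambda_{K+1}$. By (H), a neighbour $x'$ has $h_{x'}(s-)\ge h_x(s)+K+1$. Step sideways to $(x',s-)$.

After $m$ collections and $n$ sideways steps, the height at the current position is at least
$$h_j(t)+(K+1)n-m.$$
The collected points form a chain from $j$ of length at most $n$.

By the growth assumption, the current height is at most $C+K(|j|+n)$. So $n-m$ is bounded above. By (9), so is $2m-n$. Hence $m$ and $n$ are bounded and the tracing stops. At its end,
$$h_j(t)+(K+1)n-m\le h_a+K(|j-a|+n).$$
Since $m-n\le G_j$, this is the desired bound. ∎

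Call $a$ *pinned* if it is a $K$-anchor and $G_a=0$. By (11), a pinned column never moves along any path covered by Lemma 6.

**Lemma 7.** The probability that $[n,2n)$ or $(-2n,-n]$ contains no pinned site is at most $Ce^{-c\sqrt n}$, for some $c>0$.

*Proof.* First we show that $q:=\mathbb P(G_0=0)>0$. Choose $k$ so that the right side of (10) is less than $1$. Consider the event that the columns in $[-k,k]$ have no slow point, and the event that no chain from $0$ using only the other columns has $m>\ell$. They are independent, have positive probability, and together imply $G_0=0$.

Now take $k=\lfloor\sqrt n\rfloor$. By Lemma 5, each of the two intervals contains at least $c\sqrt n$ anchors at mutual distances greater than $2k$. For these anchors $a$, the events "some chain from $a$ has $m>\ell$ and $\ell<k$" are independent, and each has probability at most $1-q$. By (10), the probability that none of these anchors is pinned is at most $(1-q)^{c\sqrt n}+Cne^{-k}$. ∎

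### 5.2 Proof of Theorem 3(a)

By Borel–Cantelli, almost surely both $[n,2n)$ and $(-2n,-n]$ contain pinned sites for all large $n$. This holds simultaneously for all integer $T$ and all admissible $K$.

*Existence.* A finite-volume system stopped after any finite number of jumps satisfies the hypotheses of Lemma 6. The bound (11) then bounds its rates, so it does not explode, and its pinned columns stay fixed.

Between two pinned columns, every sufficiently large finite-volume system therefore coincides with the system frozen at those two columns. So the finite-volume systems stabilize on bounded space-time windows. The limit is an adapted solution satisfying (11). In particular it is tempered and has the stated exponential moments.

*Uniqueness.* Any tempered solution satisfies the hypotheses of Lemma 6 for $K$ large enough. The corresponding pinned columns do not move. Between them the solution agrees with the finite system, and hence with the solution just constructed.

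*State space.* A jump at $i$ increases $|\omega_i|+|\omega_{i+1}|$ only if it raises a weak local maximum or lowers a weak local minimum. The increase is then $2$, and the point is slow. For pinned $a<b$ and $t\le T$, it follows that
$$\sum_{a<j\le b}|\omega_j(t)|\le\sum_{a<j\le b}|\omega_j(0)|+2\,\#\{\text{slow points in columns }(a,b)\}.$$
Take $a\in(-2n,-n]$ and $b\in[n,2n)$. The law of large numbers gives $\sup_{t\le T}\|\omega(t)\|<\infty$.

*Markov property.* The solution is a jointly measurable function of $(h,\Pi)$. After a finite stopping time $\sigma$, it is a tempered solution from $h(\sigma)\in\mathcal H$, driven by a Poisson process independent of the past. Uniqueness gives the strong Markov property. ∎

### 5.3 Proof of Theorem 3(b)

By the compensation formula, it suffices to show that each column $i$ has a finite expected number of jumps in $[0,T]$. If $c^-=0$ or the rates are exponentially bounded, this follows from the exponential moments in part (a).

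Assume (B). Site $j$ sends a charge $+1$ at rate $r(\omega_j)$, to the right with probability $\alpha$ and otherwise to the left. It sends a charge $-1$ at rate $\tilde r(-\omega_j)$, with these probabilities exchanged.

Represent $\omega_j$ by $|\omega_j|$ labelled particles of the appropriate sign, with opposite signs annihilating when they meet. If the sending site has particles of the sign being sent, move the oldest. Otherwise regard the move as the creation of a pair on the two sites involved. Creations occur at a bounded rate per column.

Let $\mathcal N_n$ count the particles initially in $[-2n,2n]$ or created there by time $T$. It is stochastically bounded by $Cn$ plus twice a Poisson variable of mean $Cn$.

Until it is annihilated, each particle follows a nearest-neighbour random walk with fixed step probabilities. So the number $\tau_k$ of steps that the $k$th particle makes before leaving $[-2n,2n]$ satisfies $\|\tau_k\|_4\le Cn^2$. (Set $\tau_k=0$ if $k>\mathcal N_n$.) For $Q_n=\sum_{k\le\mathcal N_n}(1+\tau_k)$, the Minkowski and Hölder inequalities give
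$$\|Q_n\|_2\le Cn^2\sum_{k\ge1}\mathbb P(\mathcal N_n\ge k)^{1/4}\le Cn^3.$$

Let $\nu$ be the least $n>|i|$ such that both $[n,2n)$ and $(-2n,-n]$ contain pinned columns. No particle crosses a pinned column, so column $i$ jumps at most $Q_\nu$ times. By Lemma 7,
$$\mathbb EQ_\nu\le\sum_nCn^3\,\mathbb P(\nu=n)^{1/2}<\infty.\qquad∎$$

### 5.4 Proof of Theorem 3(c)

Take $T=t$. Let $\Phi_s(h')$ be the limit at time $t$ of the finite-volume systems started from $h'$ at time $s$, using the points in $(s,t]$. Let $f$ depend on the columns in a finite set $\Lambda$, and choose pinned $a<b$ with $\Lambda\subset(a,b)$.

Let $\mathcal P$ be the set of points $(j,+,s,v)\in\Pi$ with $s\le t$ and $v\le c_j^+(h)$. A path that waits at $h$ until any time $s$ and then follows a finite-volume dynamics is permitted. So is a path that waits, jumps to $h+\delta_j$ at a point of $\mathcal P$, and then follows that dynamics. By Lemma 6, none of these paths moves a pinned column. Hence their limits exist and are computed on $[a,b]$ by the system with frozen ends.

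As $s$ decreases from $t$ to $0$, the restriction of $\Phi_s(h)$ to $[a,b]$ changes only on passing one of the finitely many points of $\mathcal P$ with $a<j<b$. There it changes from $\Phi_s(h)$ to $\Phi_s(h+\delta_j)$. For all other points of $\mathcal P$, these two configurations agree on $[a,b]$. Therefore
$$f(h(t))-f(h)=\sum_{(j,+,s,v)\in\mathcal P}\big[f(\Phi_s(h+\delta_j))-f(\Phi_s(h))\big].\tag{12}$$

The same identity holds for $F(h)=\sum_{i\in\Lambda}h_i$. By attractiveness, $\Phi_s(h+\delta_j)\ge\Phi_s(h)$. Heights are integers, so each term of (12) is bounded in absolute value by $2\|f\|_\infty$ times the corresponding term for $F$. Those terms sum to $F(h(t))-F(h)$, which is integrable.

We may therefore apply Mecke's formula to (12). Since $\Phi_s$ uses only points after time $s$, it gives
$$S(t)f(h)-f(h)=\int_0^t\sum_jc_j^+(h)\big[S(t-s)f(h+\delta_j)-S(t-s)f(h)\big]\,ds,$$
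with absolute convergence. ∎

### 5.5 Invariance in Theorem 3(d)

*Rings.* The marginal $\mu$ of $\mu_\phi$ satisfies $\mu(z)r(z)=\phi\mu(z-1)$. In the bricklayers' case it also satisfies $\mu(z)r(-z)=\phi^{-1}\mu(z+1)$. On a finite ring, the probability flow into $\omega$ through an upward move of column $i$ is therefore
$$\alpha\,[r(\omega_{i+1})+\tilde r(-\omega_i)]\prod_j\mu(\omega_j).$$
Summed over $i$, this equals the flow out of $\omega$ through upward moves. The same holds for downward moves.

The ring dynamics does not explode, since by (H) its maximal height increases, and its minimal height decreases, at a bounded rate. (Lift the ring to $\mathbb Z$, subtract the mean slope from the heights, and use $\lambda_K$ with $K$ at least the absolute value of that slope.) So the product measure is invariant on every ring.

*Passing to the line.* Let $\omega\sim\mu_\phi$. Then $\|\omega\|<\infty$ almost surely. Condition on $\omega$ and fix $K\ge32\|\omega\|$. Let $\omega^{(n)}$ and $\Pi^{(n)}$ be the $2n$-periodic extensions of the increments and the Poisson points indexed by $(-n,n]$. They define the lifted ring process, with initial heights $h^{(n)}=h$ on $[-n,n]$.

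We have $\|\omega^{(n)}\|\le2\|\omega\|$. For $|a|\le n/2$ and $|j|>n$, it follows that
$$|h_j^{(n)}-h_a|\le2\|\omega\||j|\le K|j-a|.$$
So every $K$-anchor of $h$ with $|a|\le n/2$ is a $K$-anchor of $h^{(n)}$.

Formula (9) also holds for $\Pi^{(n)}$, because the points of a chain have distinct times and so come from distinct points of $\Pi$. Hence (10) and Lemma 6 hold for $\Pi^{(n)}$. Chains of length less than $n/2$ from $|a|\le n/2$ are the same for $\Pi$ and $\Pi^{(n)}$.

Thus, outside an event of conditional probability at most $Cne^{-n/2}$, every pinned site with $|a|\le n/2$ is also pinned for the ring. The two processes then agree on any fixed space-time window with probability tending to $1$. Averaging over $\omega$ shows that $\mu_\phi$ is invariant. ∎

## 6. Ergodicity

We prove Theorem 2(d) and the rest of Theorem 3(d) together. Write $\omega(t)$ for either stationary process and $S(t)$ for its semigroup. By the standard criterion [10, Proposition 2.1], it suffices to show that a bounded $\psi$ with $S(t)\psi=\psi$ a.e. for all $t$ is a.e. constant.

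Stationarity gives $\mathbb E[\psi(\omega(t))-\psi(\omega(0))]^2=0$. So almost surely $\psi(\omega(t))=\psi(\omega(0))$ for Lebesgue-almost every $t$. The function $\bar\psi=\int_0^1S(t)\psi\,dt$ is defined on the whole state space and equals $\psi$ a.e. By the strong Markov property, for every stopping time $\sigma$,
$$\bar\psi(\omega(\sigma))=\psi(\omega(0))\quad\text{a.s. on }\{\sigma<\infty\}.$$

Apply this at the successive times at which the move $\omega\mapsto\omega-\delta_x+\delta_y$ occurs. If this move has rate $c(\omega)$, the compensation formula and stationarity give
$$\int c(\omega)\,\big|\bar\psi(\omega-\delta_x+\delta_y)-\bar\psi(\omega)\big|\,d\mu_\phi=0.$$

The marginal of $\mu_\phi$ charges every point of the single-site space, so changing finitely many coordinates preserves null sets. Hence $\psi(\omega+\delta_x)=\psi(\omega+\delta_y)$ a.e. whenever the dynamics allows moves between $x$ and $y$ in at least one direction. Such pairs connect the lattice, so the identity holds for all $x$ and $y$.

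Iterating this identity shows that $\psi$ is a.e. invariant under every transposition of coordinates. By the Hewitt–Savage law, $\psi$ is a.e. constant. ∎
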